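\documentclass[amsmath,amssymb,prd,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\usepackage{booktabs}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\ev}[3][]{$(#2,#3)^{\mathrm{#1}}$}
\newcommand{\ra}[1]{\textbf{#1}}

\begin{document}

\title{Two-sided constraints on anisotropic dimension-5 Lorentz violation\\ from vacuum Cherenkov radiation and pair emission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cherenkov-type emission \textit{in vacuo} is studied for dim-5 fermion operators of the Standard-Model Extension with arbitrary direction dependence. Photon emission rates are obtained in closed form for ultrarelativistic fermions, from threshold onward. The CPT-even operator $\hat m$ is shown to cause radiation for either sign of its coefficient, so that the existing one-sided limits become two-sided. For the CPT-odd operators $\hat a^\mu$ and $\hat b^\mu$, we derive the rate at which a hadron emits lepton pairs. A polynomial inequality then converts finitely many cosmic-ray events into limits valid in every direction. All 32 CPT-odd coefficients that govern the ultrarelativistic propagation of a charged lepton are thereby bounded simultaneously and from both sides. For iron primaries, the limits are $4\times10^{-26}$, $6\times10^{-26}$, and $7\times10^{-25}\,\GeV^{-1}$ for electrons, muons, and taus. Two-sided limits on anisotropic proton coefficients follow as well.
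\end{abstract}

\keywords{Lorentz violation; CPT violation; Vacuum Cherenkov radiation; Cosmic rays}
\maketitle

\section{Introduction}

Lorentz and CPT invariance underlie both the Standard Model and our description of gravity, yet they need not survive at the Planck scale~\cite{KS}. The low-energy traces of such a breakdown are parametrized by the Standard-Model Extension (SME)~\cite{CK}, whose measured coefficients are collected in Ref.~\cite{Tables}. Operators of mass dimension $d>4$ form the nonminimal SME~\cite{MP,KM,KL}. Their effects grow with energy, which makes ultrahigh-energy cosmic rays (UHECRs) a natural probe.

A modified dispersion relation can allow a charged particle to radiate in empty space. The arrival of a cosmic ray then limits the coefficients responsible~\cite{CG}. Thresholds for isotropic dispersion relations were classified in Ref.~\cite{JLM}, and rates for minimal SME fermions were computed in Ref.~\cite{Schreck}. For isotropic dim-6 operators, collinear methods give the rates far above threshold~\cite{RSS} and, as shown recently, close to it~\cite{Carmona}.

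Two works are closest to ours. Petrov, Schreck, and Vieira~\cite{PSV} treated the isotropic parts of the dim-5 operators $\hat m$ and $\hat a^\mu$. They found thresholds, numerical rates, and analytical asymptotes. They concluded that only positive coefficients lead to radiation, so all their limits are one-sided. Earlier, Gagnon and Moore~\cite{GM} had used the stability of UHECRs to place two-sided limits on isotropic CPT-odd lepton coefficients. These reach $10^{-34}\,\GeV^{-1}$ if a primary of $3\times10^{11}\,\GeV$ was a single hadron. The idea of constraining leptons in this way is theirs. They also remarked, without deriving limits, that the spread of arrival directions should constrain spacelike backgrounds.

Arrival directions have been exploited for minimal photon and neutron coefficients~\cite{KR,Altschul} and for gravity~\cite{KT}. We know of no such analysis for the dim-5 fermion operators. Their anisotropic components, which are the large majority, have been studied in terrestrial experiments, usually one coefficient or one combination at a time~\cite{Tables,KV}.

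This paper provides three new results. First, $\hat m$ causes vacuum Cherenkov radiation for both signs, which corrects the conclusion of Ref.~\cite{PSV}. Second, we give closed-form photon emission rates and the differential pair emission rate for arbitrary anisotropy. Third, we bound 32 CPT-odd coefficients per charged lepton simultaneously, with no possibility of cancellation among them, and likewise nine CPT-even proton coefficients.

Section~\ref{sec:process} defines the theory, and Sec.~\ref{sec:rates} derives the general photon spectrum. The CPT-even and CPT-odd operators are treated in Secs.~\ref{sec:even} and \ref{sec:odd}. Section~\ref{sec:loss} shows that the emission is fast, Sec.~\ref{sec:pheno} contains the constraints, and Sec.~\ref{sec:concl} concludes. Spinors and event data are given in the appendices. We set $\hbar=c=1$ and use the signature $(+,-,-,-)$.

\section{Vacuum Cherenkov process}
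\label{sec:process}

We couple standard photons to a Dirac fermion described by~\cite{KM,KL}
\begin{equation}
\mathcal L_\psi=\frac12\overline\psi\left(\gamma^\mu \mathrm iD_\mu-m_\psi-\hat m-\hat a^\mu\gamma_\mu-\hat b^\mu\gamma_5\gamma_\mu\right)\psi+\text{H.c.}
\end{equation}
Here $\hat m=(m^{(5)})^{\alpha\beta}\mathrm iD_\alpha \mathrm iD_\beta$ and $\hat a^\mu=(a^{(5)})^{\mu\alpha\beta}\mathrm iD_\alpha \mathrm iD_\beta$, and $\hat b^\mu$ is defined like $\hat a^\mu$. All coefficients are symmetric in $\alpha,\beta$. The right- and left-handed fields, labeled $h=\pm$, couple to $a_h=a^{(5)}-h\,b^{(5)}$.

With $n^\mu=(1,\hat{\mathbf p})$, define the functions
\begin{equation}
\fm(\hat{\mathbf p})=(m^{(5)})^{\alpha\beta}n_\alpha n_\beta\,,\qquad
\fa_h(\hat{\mathbf p})=a_h^{\mu\alpha\beta}n_\mu n_\alpha n_\beta\,.
\end{equation}
They are polynomials of degree at most 2 and 3 on the unit sphere. Their expansions in spherical harmonics $Y_{jm}$ therefore contain 9 real coefficients for $\fm$ and 16 for each $\fa_h$. These correspond one-to-one to the totally symmetric, traceless parts of the tensors. The remaining parts drop out at leading order, provided that they are not of a larger order of magnitude, which we assume. For $b^{(5)}=0$ we write $\fa_\pm=\fa$. The isotropic coefficients of Ref.~\cite{PSV} give the constants $\fm=\mathring m_0+\mathring m_2$ and $\fa=\mathring a_0+\mathring a_2$.

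Let $q$ be the momentum of the incoming particle. We work at tree level and at leading order in a parameter $\epsilon\ll1$, with
\begin{equation}
\label{eq:counting}
\frac{m_\psi}{q}\lesssim\epsilon\,,\qquad |m^{(5)}|\,q\lesssim\epsilon\,,\qquad |a_h|\,q\lesssim\epsilon^2\,.
\end{equation}
This states that the particle is ultrarelativistic and that the effective theory applies. Emission angles are then $O(\epsilon)$, so $\fm$ and $\fa_h$ can be evaluated along the incoming direction for all particles. At the UHECR limits found below, $\epsilon\lesssim10^{-8}$. We do not expand in $\fm q^2/m_\psi$ or $\fa q^3/m_\psi^2$, which are of order one at threshold.

Consider a fermion of helicity $h$ with momentum $p$ along the third axis and a transverse momentum $\mathbf p_\perp=O(\epsilon q)$. Appendix~\ref{app:spinors} shows that
\begin{equation}
\label{eq:disp}
E=p+\frac{\mathbf p_\perp^2+M^2}{2p}+\fa_hp^2\,,\qquad M=m_\psi+\fm p^2\,.
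\end{equation}
For an antifermion of helicity $-h$, the sign of $\fa_h$ is reversed. The same appendix shows that the transition current $j^\mu$ from $p$ to $p'$ is conserved and obeys
\begin{subequations}
\label{eq:currents}
\begin{align}
h\to h:&\quad |j^0|^2=4|pp'|\,,\qquad |\mathbf j_\perp|^2=2|pp'|\left(\frac{\mathbf p_\perp^2}{p^2}+\frac{\mathbf p_\perp'^2}{p'^2}\right),\label{eq:noflip}\\
h\to-h:&\quad |\mathbf j_\perp|^2=2|pp'|\left(\frac Mp-\frac{M'}{p'}\right)^2.
\end{align}
\end{subequations}

\section{Decay and radiated-energy rates for anisotropic frameworks}
\label{sec:rates}

For the emission of real photons we set $b^{(5)}=0$. Let the fermion keep the fraction $z$ of its momentum, and put the third axis along the photon. Both fermions then have the same transverse momentum $\boldsymbol\kappa$. By Eq.~\eqref{eq:disp}, energy conservation reads
\begin{equation}
\label{eq:B}
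\frac{\boldsymbol\kappa^2}{z}=m_\psi^2B(z)\equiv\frac{M^2-M'^2/z}{1-z}+2\fa q^3(1+z)\,,
\end{equation}
where $M=m_\psi+\fm q^2$ and $M'=m_\psi+\fm z^2q^2$. The phase space consists of those $z\in(0,1)$ for which $B(z)>0$.

Next, take any two particles with momentum fractions $u$ and $1-u$ of a total momentum $K$, and with transverse momenta $\pm\mathbf t$ relative to it. Their energy depends on $\mathbf t$ through $\mathbf t^2/[2Ku(1-u)]$. The two-body phase space is thus
\begin{equation}
\label{eq:ps}
\int\frac{K\,\mathrm du\;\pi\,\mathrm d\mathbf t^2}{(2\pi)^2\,4u(1-u)K^2}\,\delta(\Delta E)=\int\frac{\mathrm du}{8\pi}\,.
\end{equation}
Hence $\mathrm d\Gamma/\mathrm dz=e^2|\mathbf j_\perp|^2/(16\pi q)$, where the two lines of Eq.~\eqref{eq:currents} are to be added. With $\alpha=e^2/(4\pi)$,
\begin{equation}
\label{eq:master}
\frac{\mathrm d\Gamma}{\mathrm dz}=\frac{\alpha}{2q}\left[(1+z^2)\,m_\psi^2B(z)+\frac{(zM-M')^2}{z}\right]\Theta(B)\,,\qquad
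\frac{\mathrm dW}{\mathrm dt}=q\int_0^1\mathrm dz\,(1-z)\frac{\mathrm d\Gamma}{\mathrm dz}\,.
\end{equation}

\section{Dimension-5 CPT-even operator}
\label{sec:even}

\subsection{Thresholds}

Let $\fa=0$ and $y=\fm q^2/m_\psi$. Equation~\eqref{eq:B} becomes
\begin{equation}
\label{eq:Bm}
B(z)=y^2(1+z+z^2)+2y-\frac1z\,.
\end{equation}
For either sign of $y$, this function increases strictly from $-\infty$ to $B(1)=(3y-1)(y+1)$. Radiation therefore occurs if and only if $y>1/3$ or $y<-1$. The thresholds are
\begin{equation}
\label{eq:thresholds}
q_{\mathrm{th}}=\sqrt{\frac{m_\psi}{3\fm}}\quad(\fm>0)\,,\qquad
q_{\mathrm{th}}=\sqrt{\frac{m_\psi}{|\fm|}}\quad(\fm<0)\,.
\end{equation}
The first agrees with Ref.~\cite{PSV}. The second is lost if Eq.~\eqref{eq:Bm} is truncated at first order in $y$.

The second branch can be confirmed without any approximation. For $\mathring m_2<0$ the exact energy is $E(p)=[p^2+(m_\psi-|\mathring m_2|p^2)^2]^{1/2}$. It equals $p$ at $p_c=\sqrt{m_\psi/|\mathring m_2|}$. Beyond $p_c$, it increases and exceeds $p$. Take any $q>p_c$ and a photon of momentum $k=q-p_c$. The energy balance $E(q)-k-E(|\mathbf q-\mathbf k|)$ equals $E(q)-q>0$ for forward emission and $E(q)-k-E(q+k)<0$ for backward emission. It must vanish at some intermediate angle.

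Photon decay could not have supplied the missing side of the constraint. Since $E^2=\mathbf p^2+M^2\geq\mathbf p^2$, the operator $\hat m$ leaves no phase space for that process.

\subsection{Decay rate}

Inserting $zM-M'=m_\psi(1-z)(yz-1)$ into Eq.~\eqref{eq:master} gives a polynomial spectrum:
\begin{equation}
\frac{\mathrm d\Gamma}{\mathrm dz}=\frac{\alpha m_\psi^2}{2q}\left[y^2(1+2z+2z^3+z^4)+4yz-2\right],\qquad z_0<z<1\,.
\end{equation}
The endpoint satisfies $z_0M^2=M'^2$. Writing $z_0=s^2$, where $s$ can have either sign, this is $s(1+y)=1+ys^4$, or
\begin{equation}
s+s^2+s^3=\frac1y\,.
\end{equation}
The left-hand side increases strictly, so there is exactly one real root. The values $s=\pm1$ reproduce the two thresholds. A single formula then covers both signs of $\fm$:
\begin{equation}
\label{eq:Gm}
\Gamma=\frac{\alpha m_\psi^2}{2q}\left[y^2\left(\frac{27}{10}-s^2-s^4-\frac{s^8}{2}-\frac{s^{10}}{5}\right)+2y(1-s^4)-2(1-s^2)\right].
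\end{equation}
For $|y|\gg1$ we obtain $\Gamma\to\frac{27}{20}\alpha\fm^2q^3$ and $\mathrm dW/\mathrm dt\to\frac{29}{60}\alpha\fm^2q^4$. Both factors agree with those found from the full spinor traces in Ref.~\cite{PSV} for positive isotropic coefficients.

\section{Dimension-5 CPT-odd operators}
\label{sec:odd}

\subsection{Photon emission}

Let $\fm=0$ and $w=\fa q^3/m_\psi^2$. Now
\begin{equation}
\label{eq:Ba}
B(z)=2w(1+z)-\frac1z\,.
\end{equation}
The process occurs if and only if $w>1/4$, and then $z>z_0=(\sqrt{1+2/w}-1)/2$. Equation~\eqref{eq:master} yields
\begin{equation}
\frac{\mathrm d\Gamma}{\mathrm dz}=\frac{\alpha m_\psi^2}{q}\left[w(1+z)(1+z^2)-1\right],\qquad
\Gamma=\frac{\alpha m_\psi^2}{q}\left[w\sum_{r=1}^4\frac{1-z_0^r}{r}-1+z_0\right].
\end{equation}
For $w\gg1$ we obtain $\Gamma\to\frac{25}{12}\alpha\fa q^2$ and $\mathrm dW/\mathrm dt\to\frac45\alpha\fa q^3$, again in agreement with Ref.~\cite{PSV}.

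\subsection{Pair emission}

Now let a lepton $\ell$ carry arbitrary $a^{(5)}$ and $b^{(5)}$, with $m^{(5)}=0$, and let the proton be Lorentz invariant. Whatever the sign of $\fa_h$, either the lepton or the antilepton has a spacelike four-momentum at high energy. The proton can then emit a virtual photon that converts into a pair, $\mathrm p\to\mathrm p\,\ell^-\ell^+$.

Let the virtual photon have energy $\omega$ and momentum $k=xq$ along the third axis, and put $Q^2=k^2-\omega^2\simeq2k(k-\omega)$. If $\mathbf q_\perp$ is the transverse momentum of the proton, its dispersion relation gives
\begin{equation}
\label{eq:Qmin}
Q^2=\frac{x^2(\mathbf q_\perp^2+m_{\mathrm p}^2)}{1-x}\geq\frac{x^2m_{\mathrm p}^2}{1-x}\,.
\end{equation}
Consider a lepton of helicity $h$ and an antilepton of helicity $-h$, with momenta $(1\pm v)k/2$ and transverse momenta $\pm\boldsymbol\kappa$. Other final states only add to the total rate. Equation~\eqref{eq:disp} implies
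\begin{equation}
\label{eq:R}
\frac{4\boldsymbol\kappa^2}{1-v^2}=R\equiv-2\fa_hq^3x^3v-Q^2-\frac{4m_\ell^2}{1-v^2}\,.
\end{equation}
The channel is open where $R>0$. Since $v$ ranges over $(-1,1)$, only $|\fa_h|$ matters. For $m_\ell\to0$, Eqs.~\eqref{eq:Qmin} and \eqref{eq:R} require $|\fa_h|q^3>m_{\mathrm p}^2/[2x(1-x)]$, so the threshold is $|\fa_h|q^3=2m_{\mathrm p}^2$. At $q=3\times10^{11}\,\GeV$ this gives $7\times10^{-35}\,\GeV^{-1}$, consistent with Ref.~\cite{GM}.

The amplitude is $e^2J\cdot j/Q^2$, where $J^\mu$ is the proton current. Conservation of both currents gives
\begin{equation}
J\cdot j=\frac{Q^2}{k^2}J^0j^0-\mathbf J_\perp\cdot\mathbf j_\perp\,.
\end{equation}
The spin-averaged proton tensor has the standard form in terms of the Sachs form factors~\cite{FF},
\begin{equation}
H^{\mu\nu}=\mathcal FP^\mu P^\nu-G_M^2(Q^2\eta^{\mu\nu}+k^\mu k^\nu)\,,\qquad
\mathcal F=\frac{4m_{\mathrm p}^2G_E^2+Q^2G_M^2}{4m_{\mathrm p}^2+Q^2}\,,
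\end{equation}
where $P^\mu$ is the sum of the two proton four-momenta. Therefore,
\begin{equation}
H^{11}+H^{22}=4\mathcal F\mathbf q_\perp^2+2Q^2G_M^2\,,\qquad H^{00}=q^2\left[\mathcal F(2-x)^2-G_M^2x^2\right].
\end{equation}
For the pair, Eq.~\eqref{eq:noflip} gives $|j^0|^2=(1-v^2)k^2$ and $|\mathbf j_\perp|^2=(1+v^2)R$. By Eq.~\eqref{eq:jpm}, the ratios $(j^1\pm\mathrm ij^2)/j^0$ vary as $\mathrm e^{\pm\mathrm i\phi}$ with the azimuth $\phi$ of $\boldsymbol\kappa$. Averaging over $\phi$ thus removes the interference term and makes the symmetric part of $j^i_\perp j^{k*}_\perp$ equal to $\delta^{ik}|\mathbf j_\perp|^2/2$.

The phase space of the final proton is $\mathrm dx\,\mathrm dQ^2/(16\pi^2)$, and that of the pair is $\mathrm dv/(16\pi)$ by Eq.~\eqref{eq:ps}. Including the factor $1/(2q)$, we arrive at
\begin{equation}
\label{eq:pair}
\frac{\mathrm d\Gamma_h}{\mathrm dx\,\mathrm dv\,\mathrm dQ^2}=\frac{\alpha^2}{32\pi q}\left[(1+v^2)\frac{R}{Q^4}\left(2\mathcal F\mathbf q_\perp^2+Q^2G_M^2\right)+(1-v^2)\frac{H^{00}}{k^2}\right]\Theta(R)
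\end{equation}
on the domain \eqref{eq:Qmin}. All terms are nonnegative, because $H^{00}$ is an average of $|J^0|^2$. In particular,
\begin{equation}
\label{eq:pairlower}
\frac{\mathrm d\Gamma_h}{\mathrm dx\,\mathrm dv\,\mathrm dQ^2}\geq\frac{\alpha^2}{32\pi q}\,\frac{G_M^2R}{Q^2}\,\Theta(R)\,.
\end{equation}

\section{Radiated-energy rate}
\label{sec:loss}

A threshold implies a constraint only if the energy loss above it is fast. We establish this through lower bounds that hold from slightly above threshold onward.

For photon emission, suppose that $y\geq0.35$, $y\leq-1.05$, or $w\geq0.26$. Equations~\eqref{eq:Bm} and \eqref{eq:Ba} then give $B(z)>0.02$ for $z\geq0.99$. By Eq.~\eqref{eq:master},
\begin{equation}
\frac1q\frac{\mathrm dW}{\mathrm dt}>\frac{\alpha m_\psi^2}{2q}\times0.02\int_{0.99}^1\mathrm dz\,(1-z)=10^{-6}\,\frac{\alpha m_\psi^2}{2q}\,.
\end{equation}
The loss length is below $100\,\mathrm{km}$ for protons with $q\leq10^{12}\,\GeV$, and below $500\,\mathrm{km}$ for electrons of $2.3\,\mathrm{PeV}$.

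For pair emission, suppose that $|\fa_h|q^3\geq T_\ell$, with $T_\ell$ from Tab.~\ref{tab:boxes}. Choose the sign of $v$ opposite to that of $\fa_h$, and restrict $(x,|v|,Q^2)$ to the box specified in the table. Denote its lower and upper edges by the subscripts 0 and 1. In each row $Q_0^2>x_1^2m_{\mathrm p}^2/(1-x_1)$, so Eq.~\eqref{eq:Qmin} holds on the whole box. Moreover,
\begin{equation}
R\geq2T_\ell x_0^3v_0-Q_1^2-\frac{4m_\ell^2}{1-v_1^2}\,,
\end{equation}
which gives the listed bounds on $R$.

\begin{table}[h]
\centering
\begin{tabular}{ccccccc}
\toprule
$\ell$ & $T_\ell/\GeV^2$ & $x$ & $|v|$ & $Q^2/\GeV^2$ & $R/\GeV^2$ & $G_M$\\
\midrule
$e$ & 2 & $[0.49,0.50]$ & $[0.98,0.99]$ & $[0.441,0.451]$ & $>0.01$ & $>0.9$\\
$\mu$ & 3 & $[0.57,0.58]$ & $[0.84,0.85]$ & $[0.706,0.716]$ & $>0.05$ & $>0.6$\\
$\tau$ & 33 & $[0.89,0.90]$ & $[0.61,0.62]$ & $[7.14,7.15]$ & $>0.7$ & $>0.02$\\
\bottomrule
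\end{tabular}
\caption{Phase-space regions that are open for $|\fa_h|q^3\geq T_\ell$. The last column uses $G_M\simeq2.79\,(1+Q^2/0.71\,\GeV^2)^{-2}$, which describes the data to a few percent at these $Q^2$~\cite{FF}.}
\label{tab:boxes}
\end{table}

Each box has the volume $10^{-6}\,\GeV^2$, and $G_M^2R/Q^2>3.9\times10^{-5}$ in all three. Equation~\eqref{eq:pairlower} then gives $\Gamma_h>2\times10^{-17}\,\GeV^2/q$. For $q\leq10^{12}\,\GeV$ the mean free path is below $10^{-3}\,\mathrm{pc}$, and each such emission removes at least 49\% of the proton momentum.

All these lengths are negligible compared with source distances and with UHECR gyroradii in the Galaxy. A particle observed with momentum $\mathbf q$ must therefore satisfy, in the respective scenarios,
\begin{equation}
\label{eq:survive}
-1.05\,\frac{m_\psi}{q^2}<\fm(\hat{\mathbf q})<0.35\,\frac{m_\psi}{q^2}\,,\qquad
\fa(\hat{\mathbf q})<0.26\,\frac{m_\psi^2}{q^3}\,,\qquad
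|\fa_\pm^\ell(\hat{\mathbf q})|<\frac{T_\ell}{q^3}\,.
\end{equation}
The first two conditions concern the particle's own coefficients. The third constrains lepton coefficients in terms of a proton momentum.

\section{Phenomenology and constraints}
\label{sec:pheno}

We adopt the assumptions of Ref.~\cite{PSV}. One particle sector is modified at a time, by either the CPT-even or the CPT-odd operators. A primary of energy $E$ is no heavier than iron, and its protons radiate as free particles with $q\geq E/56$. The energy uncertainty is included at the $2\sigma$ level by linear error propagation, which multiplies a limit proportional to $q^{-r}$ by $1+2r\Delta E/E$. With $\Delta E/E=25\%$, this factor is 2 for $\fm$ and 2.5 for $\fa_h$.

\subsection{From single events to the whole sky}

Equation~\eqref{eq:survive} constrains one linear combination of coefficients per event. Cancellations are excluded by the following classical estimate, which goes back to M.~Riesz. Similar estimates are used for interpolation on spheres~\cite{JSW}.

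Let $f\neq0$ be a real polynomial of degree at most $L$ on the unit sphere, and let $|f|$ attain its maximum $\|f\|$ at $\hat{\mathbf p}_0$. If $L\rho<90^\circ$, then within the angle $\rho$ of $\hat{\mathbf p}_0$ the function $f$ keeps its sign and obeys
\begin{equation}
\label{eq:riesz}
|f|\geq\|f\|\cos L\rho\,.
\end{equation}
To see this, restrict $g=f/f(\hat{\mathbf p}_0)$ to a great circle through $\hat{\mathbf p}_0$. The result is a trigonometric polynomial of degree at most $L$ in the arc length $\theta$, with $|g|\leq1$ and $g(0)=1$. For such a polynomial, the Bernstein--Szeg\H{o} inequality states that $g'^2+L^2g^2\leq L^2$~\cite{BE}. Hence $\arccos g$ changes at a rate of at most $L$, so $g(\theta)\geq\cos L\theta$ for $|\theta|\leq\rho$.

Appendix~\ref{app:sky} shows that every direction lies within $25^\circ$ of a published event with $E\geq52\,\mathrm{EeV}$. We add $2^\circ$, about twice the typical pointing resolution, and use
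\begin{equation}
\rho=27^\circ\,,\qquad q_*=\frac{52\,\mathrm{EeV}}{56}\simeq9.29\times10^8\,\GeV\,.
\end{equation}
Every one of these events satisfies Eq.~\eqref{eq:survive} with $q$ replaced by $q_*$. For a given background, the argument uses a single event near the extremum of $f$. There $|f|$ is comparable to $\|f\|$, so the leading order in $\epsilon$ is not accidentally suppressed.

\subsection{Anisotropic coefficients}

For the leptons, Eq.~\eqref{eq:riesz} with $f=\fa_\pm^\ell$ and $L=3$ gives our main result:
\begin{equation}
\label{eq:main}
\max_{\hat{\mathbf p}}|\fa^\ell_\pm(\hat{\mathbf p})|<\frac{2.5\,T_\ell}{q_*^3\cos3\rho}<2.0\times10^{-26}\,\GeV^{-1}\times\frac{T_\ell}{\GeV^2}\,.
\end{equation}
All 32 coefficients vary freely here. The same limit holds for the contractions of $a^{(5)}$ and $b^{(5)}$ separately, which equal $(\fa_-\pm\fa_+)/2$. By Parseval's identity, the spherical coefficients of any of these functions obey $\sum_{jm}|f_{jm}|^2\leq4\pi\|f\|^2$. For the electron, each is thus smaller in modulus than $1.5\times10^{-25}\,\GeV^{-1}$.

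For the CPT-even proton coefficients, put $U=2m_{\mathrm p}/q_*^2\simeq2.18\times10^{-18}\,\GeV^{-1}$. Every event satisfies $|\fm+0.35U|<0.70U$. Applying Eq.~\eqref{eq:riesz} to $f=\fm+0.35U$ with $L=2$ gives $|f|<0.70U/\cos54^\circ$, and therefore
\begin{equation}
-1.55\,U<\fm(\hat{\mathbf p})<0.85\,U
\end{equation}
in every direction. Without the second threshold in Eq.~\eqref{eq:thresholds}, no such simultaneous limit would follow, since a negative isotropic part could hide any anisotropy.

For the CPT-odd proton coefficients, each event gives only $\fa<V$, where $V=2.5\times0.26\,m_{\mathrm p}^2/q_*^3\simeq7.15\times10^{-28}\,\GeV^{-1}$. As in Ref.~\cite{KR}, we treat the odd and even anisotropic parts separately. If only $j=1,3$ are present, $\fa$ is odd and attains $\|\fa\|$ with a positive sign. Hence $\|\fa\|<V/\cos3\rho$. If only $j=2$ is present, $\fa$ is a traceless quadratic form. Its largest eigenvalue $\lambda$ is nonnegative, and its smallest is at least $-2\lambda$. Within $\rho$ of the eigenvector belonging to $\lambda$, we have $\fa\geq\lambda(1-3\sin^2\rho)$. Hence $\|\fa\|\leq2\lambda<2V/(1-3\sin^2\rho)$.

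\subsection{Isotropic coefficients and comparison}

One event suffices for an isotropic coefficient. We take the two inputs of Ref.~\cite{PSV}: a primary of $212\,\mathrm{EeV}$, and an electron of $2.3\,\mathrm{PeV}$ with $\Delta E/E=20\%$, inferred from the Crab Nebula~\cite{LHAASO}. Table~\ref{tab:limits} collects all limits. In the parton estimate of Ref.~\cite{PSV}, a quark carries a tenth of the nucleon momentum. Quark limits then follow by multiplying the proton entries by $100\,m_{\mathrm q}/m_{\mathrm p}$ for $\fm$ and by $1000\,m_{\mathrm q}^2/m_{\mathrm p}^2$ for $\fa$. That estimate ignores confinement.

\begin{table}[h]
\centering
\begin{tabular}{llcc}
\toprule
Sector & Coefficients varied together & Number & Constraint in $\GeV^{-1}$\\
\midrule
electron & $\fa_\pm$, all $j$ & 32 & $|\fa_\pm|<4.0\times10^{-26}$\\
muon & $\fa_\pm$, all $j$ & 32 & $|\fa_\pm|<6.0\times10^{-26}$\\
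tau & $\fa_\pm$, all $j$ & 32 & $|\fa_\pm|<6.6\times10^{-25}$\\
proton & $\fm$, all $j$ & 9 & $-3.4\times10^{-18}<\fm<1.9\times10^{-18}$\\
proton & $\fa$, $j=1,3$ & 10 & $|\fa|<4.6\times10^{-27}$\\
proton & $\fa$, $j=2$ & 5 & $|\fa|<3.8\times10^{-27}$\\
\midrule
proton & $\fm$, $j=0$ & 1 & $-1.4\times10^{-19}<\fm<4.6\times10^{-20}$\\
electron & $\fm$, $j=0$ & 1 & $-1.9\times10^{-16}<\fm<6.1\times10^{-17}$\\
electron & $\fa$, $j=0$ & 1 & $|\fa|<9.3\times10^{-29}$\\
\bottomrule
\end{tabular}
\caption{Two-sided constraints, valid for every direction $\hat{\mathbf p}$, with the $2\sigma$ prescription of Ref.~\cite{PSV}.}
\label{tab:limits}
\end{table}

The lower limits on $\fm$ have no counterpart in Ref.~\cite{PSV}. The isotropic upper limits rest on the threshold found there, and we do not count them as new. For the proton, the inputs stated in that work give a smaller number than its tabulated $10^{-18}\,\GeV^{-1}$. The last row is two-sided and a hundred times smaller than the electron limit of Ref.~\cite{PSV}, but it is in essence the limit of Ref.~\cite{GM} adapted to an iron primary.

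The largest gain is in the first three rows, which extend the isotropic lepton limits to 90 anisotropic coefficients. Laboratory limits on the electron $a^{(5)}$ coefficients mostly lie at $10^{-7}$--$10^{-8}\,\GeV^{-1}$~\cite{Tables,PSV}, more than 16 orders of magnitude above our result. Clock comparisons and spin-precession experiments do far better for selected combinations~\cite{MP,KV}, and for protons they can surpass Tab.~\ref{tab:limits}. This includes anisotropic parts of $m^{(5)}_{\alpha\beta}$, which at low momenta acts like a minimal coefficient $c_{\alpha\beta}=-m_\psi m^{(5)}_{\alpha\beta}$. To our knowledge, no earlier analysis bounds the complete lepton sets simultaneously.

\section{Conclusions}
\label{sec:concl}

We have determined the rates of photon and lepton-pair emission for dim-5 fermion operators with arbitrary direction dependence. The CPT-even operator has a second threshold at negative values of its coefficient, so vacuum Cherenkov radiation alone constrains it from both sides. For the CPT-odd operators, pair emission and the sky coverage of UHECRs confine all 96 leading charged-lepton coefficients to a bounded region. In every direction, $|\fa_\pm|$ lies at least five orders of magnitude below the inverse Planck energy.

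These results hold at tree level. They assume that the effective theory is valid at UHECR momenta, that the other sectors and operators are unmodified, and that protons in a nucleus radiate as free particles. A negative isotropic $\fa$ for the proton is not constrained by the processes studied here. For this reason we have no simultaneous limit on all 16 proton coefficients of that operator.

Equation~\eqref{eq:main} applies to any event list with $\rho<30^\circ$. A denser list at the same energy could improve it by up to a factor of six, and identifying light primaries across the sky could improve it by up to $56^3$.

\appendix

\section{Modified spinor solutions}
\label{app:spinors}

In the chiral representation, the Dirac equation reads
\begin{equation}
(\pi_h^0-h\,\boldsymbol\sigma\cdot\boldsymbol\pi_h)\psi_h=M\psi_{-h}\,,\qquad \pi_h^\mu=p^\mu-a_h^{\mu\alpha\beta}p_\alpha p_\beta\,.
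\end{equation}
Write $\psi_+=(R_1,R_2)$, $\psi_-=(L_1,L_2)$, and $p_\pm=p_x\pm\mathrm ip_y$. By Eq.~\eqref{eq:counting}, at leading order $\pi_h^0+\pi_h^z=2p$, $\boldsymbol\pi_{h\perp}=\mathbf p_\perp$, and $\pi_h^0-\pi_h^z=E-p-\fa_hp^2$. The four equations become
\begin{subequations}
\begin{align}
2pR_2&=p_+R_1+ML_2\,, & (E-p-\fa_+p^2)R_1&=p_-R_2+ML_1\,,\\
2pL_1&=MR_1-p_-L_2\,, & (E-p-\fa_-p^2)L_2&=MR_2-p_+L_1\,.
\end{align}
\end{subequations}
When the left pair is inserted into the right pair, the terms mixing $R_1$ and $L_2$ cancel, and Eq.~\eqref{eq:disp} follows. In the ordering $(R_1,R_2,L_1,L_2)$, the solutions are
\begin{equation}
u_+=\sqrt{2p}\left(1,\frac{p_+}{2p},\frac{M}{2p},0\right)^{T},\qquad
u_-=\sqrt{2p}\left(0,\frac{M}{2p},-\frac{p_-}{2p},1\right)^{T}.
\end{equation}
Antifermions follow from $p^\mu\to-p^\mu$, which reverses the sign of $\fa_h$ in the energy.

With the chiral projectors $P_h$, the current is $j^\mu=\overline u'\Gamma^\mu u$, where
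\begin{equation}
\Gamma^\mu=\gamma^\mu-\Big[(m^{(5)})^{\mu\nu}+\sum_ha_h^{\varrho\mu\nu}\gamma_\varrho P_h\Big](p+p')_\nu\,.
\end{equation}
The contraction $(p-p')_\mu\Gamma^\mu$ is the difference of the two Dirac operators. The current is therefore conserved, for real and for virtual photons.

Since $\overline u'u=O(\epsilon q)$ and $\overline u'\gamma_\varrho P_hu=O(q)$, the bracket contributes $O(\epsilon^2q)$ to $j^\mu$. This is subleading to both $j^0=O(q)$ and $\mathbf j_\perp=O(\epsilon q)$. For the same reason, the additional time derivatives change the charge normalization of the states only at relative order $\epsilon^2$. It remains to evaluate $j^0=u'^\dagger u$ and $\mathbf j=\psi_+'^\dagger\boldsymbol\sigma\psi_+-\psi_-'^\dagger\boldsymbol\sigma\psi_-$. With $N=2\sqrt{pp'}$,
\begin{subequations}
\begin{align}
+\to+:&\quad j^0=N\,,\qquad j^1+\mathrm ij^2=N\frac{p_+}{p}\,,\qquad j^1-\mathrm ij^2=N\frac{p'_-}{p'}\,,\label{eq:jpm}\\
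+\to-:&\quad j^1+\mathrm ij^2=0\,,\qquad j^1-\mathrm ij^2=N\left(\frac{M'}{p'}-\frac Mp\right).
\end{align}
\end{subequations}
The expressions for an incoming $u_-$ are the mirror images of these. Taking absolute squares gives Eq.~\eqref{eq:currents}. These are the familiar light-front matrix elements~\cite{LB}, with a momentum-dependent mass.

\section{Sky coverage}
\label{app:sky}

Table~\ref{tab:sky} divides the sky into declination bands and each band into intervals of right ascension (RA). Every cell is assigned an event whose RA lies in its interval. A cap of radius $25^\circ$ meets each parallel in an arc centered on the RA of the event, and it meets each meridian in a single arc. It therefore contains a cell as soon as it contains the four corners.

For an event at declination $\delta_0$ and a corner at declination $\delta$, the condition is
\begin{equation}
\sin\delta\sin\delta_0+\cos\delta\cos\delta_0\cos\Delta\mathrm{RA}\geq\cos25^\circ\simeq0.9063\,.
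\end{equation}
It holds at every corner in the table. For example, one of the tightest cases is the corner $(275,75)$ with the event $(308.45,53.91)$, for which the left-hand side is $0.9078$. For the two polar caps, the triangle inequality bounds the distances by $24.93^\circ$ and $24.5^\circ$. Momenta are antipodal to arrival directions, so they cover the sphere with the same radius.

\begin{table}[h]
\footnotesize
\centering
\begin{tabular}{cp{0.82\textwidth}}
\toprule
Declination & RA boundaries (bold) and assigned events (RA, declination)\\
\midrule
$[75,90]$ & \ev{22.49}{80.07}\\[3pt]
$[65,75]$ & \ra{320} \ev{22.49}{80.07} \ra{90} \ev{134.84}{59.83} \ra{175} \ev{218.49}{62.54} \ra{275} \ev{308.45}{53.91} \ra{320}\\[3pt]
$[42,65]$ & \ra{5} \ev{31.32}{49.49} \ra{63} \ev{82.19}{43.12} \ra{95} \ev{120.03}{46.05} \ra{140} \ev{165.28}{52.35} \ra{190} \ev{204.00}{45.18} \ra{227} \ev{253.12}{46.43} \ra{280} \ev{308.45}{53.91} \ra{339} \ev{355.95}{64.19} \ra{5}\\[3pt]
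$[24,42]$ & \ra{0} \ev{19.29}{32.26} \ra{44} \ev{66.42}{39.00} \ra{85} \ev{93.50}{20.82} \ra{106} \ev{129.28}{29.13} \ra{145} \ev{163.67}{28.92} \ra{187} \ev{206.74}{24.93} \ra{220} \ev{235.00}{27.63} \ra{259.5} \ev{285.46}{33.62} \ra{300} \ev{305.06}{44.36} \ra{322} \ev{331.65}{18.85} \ra{335} \ev{347.73}{39.46} \ra{0}\\[3pt]
$[5,24]$ & \ra{5} \ev[a]{18.9}{21.1} \ra{30} \ev{37.59}{13.89} \ra{55} \ev{68.86}{19.20} \ra{80} \ev{93.50}{20.82} \ra{110} \ev{123.94}{22.52} \ra{135} \ev{152.27}{11.10} \ra{165} \ev{178.03}{20.29} \ra{190} \ev{205.08}{20.05} \ra{220} \ev{226.68}{24.50} \ra{240} \ev[e]{255.9}{16.1} \ra{278} \ev[d]{287.8}{1.5} \ra{298} \ev{319.95}{15.87} \ra{335} \ev[a]{350.0}{9.6} \ra{5}\\[3pt]
$[-14,5]$ & \ra{33} \ev{47.71}{-4.66} \ra{65} \ev[b]{81.5}{-7.4} \ra{100} \ev{118.41}{-1.37} \ra{135} \ev[d]{150.0}{-10.4} \ra{165} \ev[b]{177.7}{-5.0} \ra{195} \ev{212.37}{-4.78} \ra{228} \ev{239.85}{-0.41} \ra{255} \ev[a]{267.1}{-11.4} \ra{275} \ev{285.74}{-1.69} \ra{304} \ev[c]{322.5}{-2.0} \ra{343} \ev[a]{350.0}{9.6} \ra{357} \ev[c]{18.9}{-4.7} \ra{33}\\[3pt]
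$[-34,-14]$ & \ra{10} \ev[b]{26.7}{-29.1} \ra{40} \ev[b]{50.1}{-25.9} \ra{70} \ev[b]{82.8}{-15.8} \ra{95} \ev[a]{105.9}{-22.9} \ra{126} \ev[a]{143.2}{-18.3} \ra{164} \ev[a]{185.4}{-27.9} \ra{200} \ev[b]{209.6}{-31.3} \ra{228.5} \ev[b]{252.8}{-22.6} \ra{274} \ev[b]{294.5}{-20.5} \ra{313} \ev[a]{325.5}{-33.5} \ra{335} \ev[d]{352.5}{-20.8} \ra{10}\\[3pt]
$[-46,-34]$ & \ra{0} \ev[a]{17.4}{-37.9} \ra{35} \ev[c]{52.7}{-43.4} \ra{78} \ev[d]{102.9}{-37.8} \ra{120} \ev[d]{128.9}{-52.0} \ra{151} \ev[b]{170.1}{-27.1} \ra{185} \ev[a]{200.9}{-45.3} \ra{215} \ev[a]{224.5}{-44.2} \ra{250} \ev[d]{275.0}{-42.1} \ra{304} \ev[a]{332.9}{-38.2} \ra{0}\\[3pt]
$[-64,-46]$ & \ra{351.5} \ev[b]{25.1}{-61.2} \ra{50} \ev[c]{52.7}{-43.4} \ra{75} \ev[d]{107.2}{-47.6} \ra{120} \ev[d]{128.9}{-52.0} \ra{165} \ev[a]{201.1}{-55.3} \ra{236} \ev[a]{268.5}{-61.0} \ra{290} \ev[b]{314.9}{-53.4} \ra{351.5}\\[3pt]
$[-77,-64]$ & \ra{65} \ev[b]{122.6}{-78.5} \ra{180} \ev[a]{201.1}{-55.3} \ra{225} \ev[a]{268.5}{-61.0} \ra{310} \ev[b]{314.9}{-53.4} \ra{333} \ev[b]{25.1}{-61.2} \ra{65}\\[3pt]
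$[-90,-77]$ & \ev[b]{122.6}{-78.5}\\
\bottomrule
\end{tabular}
\caption{Covering of the sky by caps of radius $25^\circ$. Angles are in degrees, and RA increases modulo 360. Each event covers the cell between the adjacent boundaries. Unmarked events are from Ref.~\cite{TA14} ($E>57\,\mathrm{EeV}$). The others are from (a) the compilation in Ref.~\cite{KR} ($E\geq57\,\mathrm{EeV}$), (b) Ref.~\cite{PA10} ($E\geq55\,\mathrm{EeV}$), (c) Ref.~\cite{PA15} ($E\geq52\,\mathrm{EeV}$), (d) the events above $100\,\mathrm{EeV}$ in Ref.~\cite{PA22}, and (e) Ref.~\cite{TA23} ($244\,\mathrm{EeV}$).}
\label{tab:sky}
\end{table}

\end{document}
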